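\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\SH}{\mathcal{H}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\SO}{\mathcal{O}}
\newcommand{\BDC}{\mathbf{D}^{\mathrm{b}}}
\newcommand{\BEC}{\mathbf{E}^{\mathrm{b}}}
\newcommand{\RG}{\mathrm{R}\Gamma}
\newcommand{\MS}{\mathrm{SS}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Potimes}{\overset{+}{\otimes}}
\newcommand{\SolF}{Sol^{\mathrm{E}}_{\overline{Y}}(\widetilde{\M^\wedge})}
\renewcommand{\Re}{\operatorname{Re}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\sc Remark}
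\newtheorem{example}[theorem]{\sc Example}

\title{On the Ito--Takeuchi Formula for Fourier Transforms\\
of Regular Holonomic $\D$-Modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ito and Takeuchi expressed the enhanced solution complex of the Fourier
transform of a regular holonomic $\D$-module on $\CC^N$ as a direct sum of
exponentials. We give a short proof, in which a cut-off along one convex set
replaces their analysis at infinity. The formula was stated for all simply
connected open subsets of the generic locus, and Bessel's equation shows that
it is false in this generality. We prove a formula valid on all such subsets,
characterize those on which the original one holds, and cover the generic locus
by finitely many open cones on which it holds.
\end{abstract}

\section{Introduction}

The Fourier transform of a regular holonomic $\D$-module on $\CC^N$ is usually
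irregular. For $N=1$ its structure was determined by Malgrange \cite{Mal91}.
In higher dimensions, early results are due to Brylinski \cite{Bry86} and Daia
\cite{Dai00}. The Riemann--Hilbert correspondence of D'Agnolo--Kashiwara
\cite{DK16} turns the problem into a topological one, since by
Kashiwara--Schapira \cite{KS16} it carries the Fourier transform to the
transform of sheaves introduced by Tamarkin \cite{Tam08}. This approach was
followed for $N=1$ in \cite{DHMS20, DK18, KT23}, and for arbitrary $N$ by
Ito--Takeuchi \cite{IT20}, whose main theorem is the subject of this paper.

Let $\M$ be an algebraic regular holonomic $\D$-module on $X=\CC^N_z$. Its
Fourier transform $\M^\wedge$ on the dual space $Y=\CC^N_w$ is defined by the
substitution $z_i\mapsto-\partial_{w_i}$, $\partial_{z_i}\mapsto w_i$. We write
$\widetilde{\M^\wedge}$ for the direct image of $\M^\wedge$ on
$\overline{Y}=\mathbb{P}^N$, and $\SolF\in\BEC(\mathrm{I}\CC_{\overline{Y}})$
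for the enhanced solution complex of its analytification.

Let $\Lambda\subset T^*X=X\times Y$ be the characteristic variety of $\M$, and
let $\Omega\subset Y$ be the largest open set over which $\Lambda\to Y$ is an
unramified covering. It is Zariski open and $\CC^*$-conic. Over a connected and
simply connected open subset $U\subset\Omega$, the variety $\Lambda$ is the
disjoint union of the graphs of holomorphic maps
$\alpha_1,\dots,\alpha_k:U\to X$. Let $m_i$ be the multiplicity of $\M$ along
the $i$-th graph, and set
\[ f_i(w)=\Re\langle\alpha_i(w),w\rangle . \]
The main theorem of \cite{IT20} (Theorem 1.2, restated as Theorem 4.4 and
Corollary 4.5) asserts that for every such $U$ there is an isomorphism
\begin{equation}\label{eq:IT}
\pi^{-1}\CC_U\otimes\SolF\simeq\bigoplus_{i=1}^k\pi^{-1}\CC_U\otimes
\Big(\underset{a\to+\infty}{\text{``}\varinjlim\text{''}}\
\CC^{\oplus m_i}_{\{t\geq f_i(w)+a\}}\Big)
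\end{equation}
in $\BEC(\mathrm{I}\CC_{\overline{Y}})$, where $\pi(w,t)=w$, and that
$\M^\wedge|_\Omega$ is an integrable connection of rank $\sum_i m_i$.

\emph{As stated, the first assertion is false.} Both sides of \eqref{eq:IT}
record growth conditions along the boundary of $U$ in $\overline{Y}$, so the
Stokes phenomenon obstructs the decomposition when $U$ is too wide. Example
\ref{ex:Bessel} gives a counterexample for every $N$. What holds for an
arbitrary $U$ is the following. For a sheaf $L$ on $U\times\RR$, extended by
zero to $\overline{Y}\times\RR$, we denote the associated enhanced ind-sheaf by
$\EE(L)=\CC^{\mathrm{E}}_{\overline{Y}}\Potimes\mathbf{Q}(L)$.

\begin{theorem}\label{thm:A}
Let $U\subset\Omega$ be any connected and simply connected open subset. There
are a vector space $V$ and a subsheaf $K$ of the constant sheaf $V_{U\times\RR}$
with the following properties.
\begin{enumerate}
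\item[\rm(i)] $\pi^{-1}\CC_U\otimes\SolF\simeq\EE(V_{U\times\RR}/K)$.
\item[\rm(ii)] For each $w_0\in U$ there is a decomposition $V=\bigoplus_iV_i$
with $\dim V_i=m_i$ such that, for all $w$ near $w_0$ and all $t\in\RR$,
\begin{equation}\label{eq:split}
K_{w,t}=\bigoplus_{f_i(w)>t}V_i .
\end{equation}
\item[\rm(iii)] An isomorphism \eqref{eq:IT} exists if and only if there are a
decomposition $V=\bigoplus_iV_i$ with $\dim V_i=m_i$ and a constant $a\geq0$
such that, for all $(w,t)\in U\times\RR$,
\begin{equation}\label{eq:crit}
\bigoplus_{f_i(w)>t+a}V_i\ \subset\ K_{w,t}\ \subset\bigoplus_{f_i(w)>t-a}V_i .
\end{equation}
\end{enumerate}
\end{theorem}

From this we obtain the assertion on the rank in full, and the formula
\eqref{eq:IT} on sets that reach all the way to the boundary of $\Omega$. By a
cone we mean an $\RR_{>0}$-invariant set.

\begin{theorem}\label{thm:B}
\begin{enumerate}
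\item[\rm(i)] The set $\Omega$ is the union of finitely many contractible
semialgebraic open cones such that \eqref{eq:IT} holds whenever $U$ is contained
in one of them.
\item[\rm(ii)] The formula \eqref{eq:IT} holds for every connected and simply
connected $U$ on which the differences $f_i-f_j$ are bounded. In particular it
holds if such a $U$ is relatively compact in $\Omega$.
\item[\rm(iii)] The module $\M^\wedge|_\Omega$ is an algebraic integrable
connection of rank $\sum_im_i$. For every connected and simply connected $U$,
the two sides of \eqref{eq:IT} have isomorphic restrictions in
$\BEC(\mathrm{I}\CC_U)$.
\end{enumerate}
\end{theorem}

Part (i) suffices for the computation of exponential factors and irregularities
in \cite{IT20}; see Remark \ref{rem:appl}.

Let us compare the proofs. As in \cite{IT20}, which builds on
Esterov--Takeuchi \cite{ET15}, we study the cohomology of the half-spaces
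$\{\Re\langle z,w\rangle\leq t\}$ with coefficients in $\F=Sol_X(\M)[N]$ by
Morse theory. The difficulty is that a linear function is not proper. In
\cite{IT20} it is overcome by compactifying $X$, blowing up the indeterminacy
locus, and estimating a micro-support on a further real blow-up. Takeuchi's
extension to exponentially twisted modules \cite{Tak22} uses a transversality
theorem at infinity on the strata of a Whitney stratification. Here we simply
replace $\F$ by $\F_Z$ for an explicit convex open set $Z\subset X$. The linear
functions become proper on the support, and neither their critical points nor
the cohomology changes (Proposition \ref{prop:cut}). Cutting off by convex cones
is a familiar idea of microlocal sheaf theory \cite[Section 5.2]{KS90}, and the
proposition is akin to Tamarkin's theorem on the micro-support of the Fourier
transform \cite{Tam08}, which was applied for $N=1$ in \cite{DK18}. Neither
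result is needed here.

Morse theory gives a decomposition for each fixed $w$. The last step of the
proof in \cite{IT20} extends it over $U$ by simple connectedness, and this is
the step that fails. Even locally an argument is required, because
$\CC_{\{t\geq f_1\}}\oplus\CC_{\{t\geq f_2\}}$ and
$\CC_{\{t\geq\min(f_1,f_2)\}}\oplus\CC_{\{t\geq\max(f_1,f_2)\}}$ agree for each
fixed $w$. We obtain the local decomposition by raising one critical value at a
time and counting dimensions (Theorem \ref{thm:local}). The resulting pair
$(V,K)$ is an analogue of the Stokes filtrations of Deligne and Malgrange (see
\cite{Mal91}). For $N=1$, a decomposition on half-planes is given in
\cite[Proposition 5.1.1]{DHMS20}.

\section{Preliminary Notions and Results}

We list the standard results that will be used. The notation for sheaves is that
of \cite{KS90}; in particular $\G_Z=\G\otimes\CC_Z$ for a locally closed set $Z$.

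\subsection{Micro-supports}

Put $\ell_w(z)=\Re\langle z,w\rangle$. We identify the real cotangent bundle of
$X$ with $X\times Y$ so that $d\ell_w=w$. For $\G\in\BDC(\CC_X)$, let
$\MS(\G)_x\subset Y$ be the fiber of its micro-support at $x$. Let
$g:X\to\RR$ be smooth. We call $x$ a \emph{critical point} of $(g,\G)$ if
$dg(x)\in\MS(\G)_x$. The \emph{Morse group} at $x$ is the complex
$(\RG_{\{g\geq g(x)\}}\G)_x$. It vanishes when $x$ is not critical.

\begin{proposition}\label{prop:KS}
\begin{enumerate}
\item[\rm(i)] {\rm(\cite[Propositions 5.3.3 and 5.4.14]{KS90})} Suppose that
$g(x)=c$, that $dg(x)\neq0$, and that $x$ is not critical. Then for
$Z=\{g\leq c\}$ and for $Z=\{g>c\}$,
\[ \MS(\G_Z)_x\subset\MS(\G)_x+\RR_{\leq0}\,dg(x). \]
\item[\rm(ii)] {\rm(Morse lemma, \cite[Corollary 5.4.19]{KS90})} Suppose that
$g$ is proper on $\supp\G$ and that $\{a<g<b\}$ contains no critical point,
where $a<b\leq+\infty$. Then the restriction
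$\RG(\{g<b\};\G)\to\RG(\{g\leq a\};\G)$ is an isomorphism.
\end{enumerate}
\end{proposition}

The Morse lemma is usually stated with $\{a\leq g<b\}$ in the hypothesis; the
form above follows by passing to the limit in $a$ and $b$. It has the following
well-known consequence.

\begin{lemma}\label{lem:count}
Suppose that $\{g\leq t\}\cap\supp\G$ is compact for all $t$, and that $(g,\G)$
has finitely many critical points $x_1,\dots,x_k$, with Morse groups
$\CC^{m_1},\dots,\CC^{m_k}$ in degree $0$. Then $\RG(X;\G)$ and all
$\RG(\{g\leq t\};\G)$ are concentrated in degree $0$. The restriction
$H^0(X;\G)\to H^0(\{g\leq t\};\G)$ is surjective, and its kernel $K(g,t)$
satisfies
\begin{equation}\label{eq:dim}
\dim K(g,t)=\sum_{g(x_i)>t}m_i .
\end{equation}
\end{lemma}

\begin{proof}
The complex $\RG(\{g\leq t\};\G)$ vanishes for $t\ll0$. By the Morse lemma it
does not change between consecutive critical values, and from the last one on it
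equals $\RG(X;\G)$. At a critical value $t$ we have the distinguished triangle
\[ \bigoplus_{g(x_i)=t}\CC^{m_i}\longrightarrow\RG(\{g\leq t\};\G)
\longrightarrow\RG(\{g<t\};\G)\overset{+1}{\longrightarrow}. \]
The lemma follows by induction on the critical values.
\end{proof}

\subsection{Enhanced Ind-sheaves}

We define $\EE(L)$ for $L\in\BDC(\CC_{U\times\RR})$ as in the introduction. For
$U'\subset U$ open, $\pi^{-1}\CC_{U'}\otimes\EE(L)\simeq\EE(L|_{U'\times\RR})$.
The right hand side of \eqref{eq:IT} is
$\EE(\bigoplus_i\CC^{\oplus m_i}_{\{t\geq f_i\}})$.

Let $L$ and $L'$ be sheaves on $U\times\RR$ which, locally on $U$, are finite
sums of sheaves $\CC_{\{t\geq f\}}$ with $f$ continuous. Let $T_aL'$ be the
translate of $L'$ with stalks $L'_{w,t-a}$. Since $\overline{Y}$ is compact,
\cite[Proposition 4.7.9]{DK16} gives
\begin{equation}\label{eq:hom}
\Hom(\EE(L),\EE(L'))\simeq\varinjlim_{a\to+\infty}\Hom(L,T_aL'),
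\end{equation}
compatibly with composition. See also the introduction of \cite{DK18}.

\subsection{$\D$-Modules}\label{sec:D}

On any complex manifold, the functor $Sol^{\mathrm{E}}$ is fully faithful on
holonomic $\D$-modules and commutes with restriction to open subsets. For a
holomorphic function $\varphi$, it sends $\SO e^{-\varphi}$ to
$\CC^{\mathrm{E}}\Potimes\mathbf{Q}(\CC_{\{t\geq\Re\varphi\}})$. See
\cite[Theorem 9.5.3 and Corollary 9.4.12]{DK16}.

The complex $\F=Sol_X(\M)[N]$ is perverse, and $\MS(\F)=\Lambda$ by
\cite[Theorem 11.3.3]{KS90}. Suppose that $\varphi$ is holomorphic and that the
graph of $d\varphi$ meets $\Lambda$ transversally at a smooth point
$(x,d\varphi(x))$ of multiplicity $m$. Then the Morse group of $(\Re\varphi,\F)$
at $x$ is $\CC^m$ in degree $0$. This follows from the perversity of vanishing
cycles and the microlocal index formula; see
\cite[Sections 9.5 and 10.3]{KS90} or \cite{Mas01}. In particular, for
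$w\in\Omega$ the critical points of $(\ell_w,\F)$ are the $\alpha_i(w)$, with
Morse groups $\CC^{m_i}$.

Finally, let $p_1$ and $p_2$ be the projections from $X\times(Y\times\RR)$ to
$X$ and to $Y\times\RR$. For $\G\in\BDC(\CC_X)$ put
\[ L(\G)=\mathrm{R}p_{2!}\big((p_1^{-1}\G)_{\{\ell_w(z)\leq t\}}\big),
\qquad\text{so that}\qquad L(\G)_{w,t}\simeq\RG_c(\{\ell_w\leq t\};\G). \]
The compatibility of $Sol^{\mathrm{E}}$ with Fourier transforms \cite{KS16},
applied to the regular module $\M$, reads
\begin{equation}\label{eq:KS}
\SolF\simeq\EE(L(\F)).
\end{equation}
This is a formal consequence of the functoriality of $Sol^{\mathrm{E}}$. It is
written out for all $N$ in \cite[Section 3]{DHMS20}, with the opposite sign in
the kernel.

\section{Some Auxiliary Results on Cut-offs}

In this section we make the functions $\ell_w$ proper.

\begin{lemma}\label{lem:cone}
Let $\Gamma\subset Y\setminus\{0\}$ be a convex cone, and let $g:X\to\RR$ be a
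smooth function whose differential takes values in $\Gamma$. Let $Z=\{g\leq c\}$
or $Z=\{g>c\}$. If $\MS(\G)_x\cap\Gamma=\emptyset$, then
$\MS(\G_Z)_x\cap\Gamma=\emptyset$.
\end{lemma}

\begin{proof}
This is clear if $g(x)\neq c$. Otherwise Proposition \ref{prop:KS} (i) applies.
For $\xi\in\MS(\G_Z)_x$ it gives $\lambda\geq0$ with
$\xi+\lambda\,dg(x)\in\MS(\G)_x$. If $\xi$ were in $\Gamma$, this sum would be
in $\Gamma$ too.
\end{proof}

\begin{proposition}\label{prop:cut}
Let $w_0\in\Omega\setminus\{0\}$. There are an open ball $B\subset\Omega$
centered at $w_0$, an open set $Z\subset X$, and constants $\varepsilon>0$ and
$c\in\RR$ such that $\G=\F_Z$ has the following properties.
\begin{enumerate}
\item[\rm(a)] For $w\in B$, the critical points of $(\ell_w,\G)$ are the
$\alpha_i(w)$, with Morse groups $\CC^{m_i}$ in degree $0$.
\item[\rm(b)] For $w\in B$ and $z\in\supp\G$, we have
$\ell_w(z)\geq c+\varepsilon|z|$.
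\item[\rm(c)] The morphism $L(\G)\to L(\F)$ is an isomorphism on $B\times\RR$.
\end{enumerate}
\end{proposition}

\begin{proof}
Choose $\varepsilon>0$ so that $D=\{|w-w_0|\leq2\varepsilon\}$ lies in
$\Omega\setminus\{0\}$. Let $\Gamma$ be the convex cone
$\RR_{>0}\cdot\mathrm{Int}\,D$, let $B=\{|w-w_0|<\varepsilon\}$, and put
\[ h(z)=\ell_{w_0}(z)-2\varepsilon\sqrt{1+|z|^2}. \]
Since $|dh-w_0|<2\varepsilon$, the differential of $h$ takes values in $\Gamma$.
Moreover
\begin{equation}\label{eq:h}
\ell_w(z)-h(z)\geq\varepsilon|z|\qquad(w\in B,\ z\in X).
\end{equation}
Choose $c$ so that $Z=\{h>c\}$ contains the compact set $\bigcup_i\alpha_i(D)$.
As $\Lambda$ is conic,
\begin{equation}\label{eq:out}
\MS(\F)_x\cap\Gamma=\emptyset\qquad(x\notin Z).
\end{equation}
By Lemma \ref{lem:cone} the same holds for $\G$. Since $\G$ and $\F$ agree on
$Z$, we obtain (a). Property (b) follows from \eqref{eq:h}.

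For (c), fix $(w,t)\in B\times\RR$. The stalk at $(w,t)$ of the mapping cone of
$L(\G)\to L(\F)$ is $\RG_c(X;\SH)$, where
\[ \SH=(\F_{\{h\leq c\}})_{\{\ell_w\leq t\}} . \]
The complex $\SH$ vanishes on $Z$. By \eqref{eq:out} and two applications of
Lemma \ref{lem:cone}, we have $\MS(\SH)_x\cap\Gamma=\emptyset$ for $x\notin Z$
as well. Hence $(h,\SH)$ has no critical point. By \eqref{eq:h} we have
$h(z)\leq t-\varepsilon|z|$ on $\supp\SH$, so $\{h\geq s\}\cap\supp\SH$ is
compact for every $s$. The Morse lemma now shows that
$\RG(X;\SH)\to\RG(\{h\leq s\};\SH)$ is an isomorphism. Therefore
\[ \RG_c(\{h>s\};\SH)\simeq\RG(X;\SH_{\{h>s\}})\simeq0 . \]
Cohomology with compact supports commutes with increasing unions of open sets.
Letting $s\to-\infty$, we get $\RG_c(X;\SH)\simeq0$.
\end{proof}

\section{Main Theorems}

We first prove the decomposition locally, at the level of ordinary sheaves.

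\begin{theorem}\label{thm:local}
Every $w_0\in\Omega$ has an open neighborhood $B$ such that
\[ L(\F)|_{B\times\RR}\simeq\bigoplus_{i=1}^k\CC^{\oplus m_i}_{\{t\geq f_i\}} . \]
If $0\in\Omega$, one can take $B=Y$.
\end{theorem}

\begin{proof}
If $0\in\Omega$, then $\supp\M=\{z\mid(z,0)\in\Lambda\}$ is finite. So
$\Omega=Y$, the $\alpha_i$ are constant,
$\F\simeq\bigoplus_i\CC^{\oplus m_i}_{\{\alpha_i\}}$, and the assertion is
immediate. Assume that $0\notin\Omega$, and take $B$ and $\G$ as in Proposition
\ref{prop:cut}. Put $V=H^0(X;\G)$.

By (b), over $B\times\RR$ we may replace $\mathrm{R}p_{2!}$ by
$\mathrm{R}p_{2*}$ in the definition of $L(\G)$. Thus there is a natural morphism
$\RG(X;\G)_{B\times\RR}\to L(\G)|_{B\times\RR}$, whose stalk at $(w,t)$ is the
restriction to $\{\ell_w\leq t\}$. By (a), (c) and Lemma \ref{lem:count}, the
complex $L(\F)|_{B\times\RR}$ is the quotient of $V_{B\times\RR}$ by a subsheaf
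with stalks $K(\ell_w,t)$. It therefore suffices to find a decomposition
$V=\bigoplus_iV_i$ with $\dim V_i=m_i$ such that
\begin{equation}\label{eq:goal}
V_i\subset K(\ell_w,t)\qquad\text{for $w$ near $w_0$ and $t<f_i(w)$.}
\end{equation}
Indeed, \eqref{eq:dim} then forces $K(\ell_w,t)=\bigoplus_{f_i(w)>t}V_i$, and
the quotient is $\bigoplus_i(V_i)_{\{t\geq f_i\}}$.

\medskip\noindent
\emph{Definition of $V_i$.}
Choose smooth functions $\chi_1,\dots,\chi_k\geq0$ on $X$ with disjoint compact
supports, $\chi_i$ being a positive constant near $\alpha_i(w_0)$. For
$I\subset\{1,\dots,k\}$ and $w\in B$, consider
\[ g=\ell_w+\sum_{i\in I}\chi_i . \]
The compact set $\Sigma=\bigcup_i\supp d\chi_i$ contains no $\alpha_j(w_0)$, so
$\Sigma\times\{w_0\}$ does not meet the closed set $\MS(\G)$. After multiplying
the $\chi_i$ by a small constant and shrinking $B$, no such $g$ has a critical
point in $\Sigma$. We may also assume that $\chi_i$ is a positive constant near
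$\alpha_i(w)$ for all $w\in B$. Outside $\Sigma$ the function $g-\ell_w$ is
locally constant. Hence $(g,\G)$ has the same critical points and Morse groups
as $(\ell_w,\G)$, and Lemma \ref{lem:count} applies to it. Its $i$-th critical
value equals $f_i(w)$ if $i\notin I$, and exceeds $f_i(w)$ if $i\in I$.

Write $\ell=\ell_{w_0}$ and $t_i=f_i(w_0)$. By \eqref{eq:dim}, the subspace
$K(\ell,t_i)$ has codimension $m_i$ in $K(\ell+\chi_i,t_i)$. Let $V_i$ be a
complement:
\begin{equation}\label{eq:Vi}
K(\ell+\chi_i,t_i)=K(\ell,t_i)\oplus V_i .
\end{equation}

\medskip\noindent
\emph{Proof of \eqref{eq:goal}.}
The classes in $V_i$ vanish on the closed set $\{\ell+\chi_i\leq t_i\}$, hence
on an open neighborhood $W$ of it. By (b), the closed subset
\[ \{(z,w)\mid z\in\supp\G\setminus W,\ \ \ell_w(z)+\chi_i(z)\leq f_i(w)\} \]
of $X\times B$ is proper over $B$. Its fiber over $w_0$ is empty, so the nearby
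fibers are empty too. Thus $V_i\subset K(\ell_w+\chi_i,t)$ for $w$ near $w_0$
and $t\leq f_i(w)$. For $t<f_i(w)$, the inclusion
$K(\ell_w,t)\subset K(\ell_w+\chi_i,t)$ is an equality by \eqref{eq:dim}. This
proves \eqref{eq:goal}.

\medskip\noindent
\emph{The sum of the $V_i$ is direct.}
Suppose that $\sum_jv_j=0$ with $v_j\in V_j$ not all zero. Among the indices
with $v_i\neq0$, choose one for which $t_i$ is smallest, and put
\[ A=\{\ell+\chi_i\leq t_i\},\qquad
A'=\Big\{\ell+\sum_{j\neq i}\chi_j\leq t_i\Big\}. \]
The class $v_i$ vanishes on $A$. Each nonzero $v_j$ with $j\neq i$ vanishes on
$\{\ell+\chi_j\leq t_j\}$, which contains $A'$. So $v_i$ vanishes on $A'$ as
well. Because the supports of the $\chi_j$ are disjoint,
\[ A\cup A'=\{\ell\leq t_i\},\qquad
A\cap A'=\Big\{\ell+\sum_j\chi_j\leq t_i\Big\}. \]
Lemma \ref{lem:count} gives $H^{-1}(A\cap A';\G)=0$. By the Mayer--Vietoris
sequence, $v_i$ vanishes on $A\cup A'$, that is, $v_i\in K(\ell,t_i)$. This
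contradicts \eqref{eq:Vi}. Since $\dim V=\sum_im_i$, we conclude that
$V=\bigoplus_iV_i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Put $L=L(\F)|_{U\times\RR}$. By Theorem \ref{thm:local}, $L$ is a sheaf,
$\pi_*L$ is a local system, and $\pi^{-1}\pi_*L\to L$ is surjective. As $U$ is
connected and simply connected, $\pi_*L$ is constant with stalk
$V=\Gamma(U\times\RR;L)$. Let $K$ be the kernel of $V_{U\times\RR}\to L$. Then
(i) follows from \eqref{eq:KS}, and (ii) from Theorem \ref{thm:local}.

For (iii), write $L'=\bigoplus_i\CC^{\oplus m_i}_{\{t\geq f_i\}}$ in the same
way as $V'_{U\times\RR}/K'$, with $V'=\bigoplus_i\CC^{m_i}$. Taking global
sections identifies the morphisms $L\to T_aL'$ with the linear maps $u:V\to V'$
such that $u(K_{w,t})\subset K'_{w,t-a}$ for all $(w,t)$. The same description
holds for morphisms in the opposite direction and for endomorphisms. By
\eqref{eq:hom}, we have $\EE(L)\simeq\EE(L')$ if and only if some linear
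isomorphism $u$ and some $a\geq0$ satisfy
\[ K'_{w,t+a}\subset u(K_{w,t})\subset K'_{w,t-a}\qquad\text{for all $(w,t)$.} \]
This is \eqref{eq:crit} with $V_i=u^{-1}(\CC^{m_i})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
(i) If $0\in\Omega$, the cone $Y$ will do. Otherwise, for $w\in\Omega$ let
$n(w)$ be the number of distinct values among $f_1(w),\dots,f_k(w)$. This
function is semialgebraic and $\RR_{>0}$-invariant. Choose a finite
semialgebraic triangulation of the unit sphere $S\subset Y$ in which each level
set of $n|_{\Omega\cap S}$ is a union of open simplices
\cite[Theorem 9.2.1]{BCR98}.

For an open simplex $\sigma\subset\Omega$, let $U_\sigma$ be the cone over its
open star. It is the union of the cells $\RR_{>0}\tau$, where $\tau$ runs over
the open simplices with $\sigma\subset\overline{\tau}$. Each such $\tau$ meets
the open set $\Omega$, hence lies in it. So the $U_\sigma$ are contractible
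semialgebraic open cones whose union is $\Omega$.

Apply Theorem \ref{thm:A} to $U_\sigma$, and take a decomposition of $V$ for
which \eqref{eq:split} holds near a point $w_0\in\sigma$. On a cell
$\RR_{>0}\tau$ the function $n$ is constant, so by continuity the sign
($+$, $0$ or $-$) of each $f_i-f_j$ is constant. By Theorem \ref{thm:A} (ii),
the subspaces $K_{w,f_j(w)}\subset V$ are then locally constant along the cell,
hence constant. The cell contains points arbitrarily close to $w_0$. It follows
that \eqref{eq:split} holds on the whole cell for $t=f_1(w),\dots,f_k(w)$. It
then holds for all $t$, because both sides equal $V$ for $t\ll0$, are right
continuous in $t$, and jump only at these values. Thus \eqref{eq:crit} holds on
$U_\sigma$ with $a=0$. This gives \eqref{eq:IT} for $U_\sigma$, and hence for
its open subsets.

(ii) Suppose that $|f_i-f_j|\leq a$ on $U$ for all $i,j$. If $f_i(w)>t+a$ for
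some $i$, then $K_{w,t}=V$. If $K_{w,t}\neq0$, then $f_i(w)>t-a$ for all $i$.
So every decomposition of $V$ with $\dim V_i=m_i$ satisfies \eqref{eq:crit}.

(iii) The restriction to $U$ of the right hand side of \eqref{eq:IT} is the
enhanced solution complex of the analytic connection
\[ \mathcal{N}_U=\bigoplus_i
\big(\SO_Ue^{-\langle\alpha_i(w),w\rangle}\big)^{\oplus m_i}. \]
By (i) and the full faithfulness of $Sol^{\mathrm{E}}$, the module
$(\M^\wedge)^{\mathrm{an}}$ is isomorphic to such a connection near each point
of $\Omega$. Hence the characteristic variety of $\M^\wedge|_\Omega$ lies in the
zero section, and $\M^\wedge|_\Omega$ is an algebraic integrable connection of
rank $\sum_im_i$. On any connected and simply connected $U$, the connections
$(\M^\wedge)^{\mathrm{an}}|_U$ and $\mathcal{N}_U$ are trivial of the same rank.
They are therefore isomorphic, which gives the last assertion.
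\end{proof}

\begin{remark}\label{rem:appl}
Theorems 1.3 and 4.6 of \cite{IT20}, on exponential factors and irregularities,
use \eqref{eq:IT} only after restriction to small sectors on curves. On a line
$\CC w$ with $w\in\Omega\setminus\{0\}$, every direction has a sectorial
neighborhood inside one of the cones of Theorem \ref{thm:B} (i). On a normal
slice to $Y\setminus\Omega$, these cones cut out a finite subanalytic open
covering of a punctured disc. So all but finitely many directions have a
sectorial neighborhood inside one of them. One direction is enough to determine
the exponential factors \cite[Theorem 3.18]{IT20}, and these applications are
therefore unaffected.
\end{remark}

We end with the counterexample, which does not depend on the theorems above. It
is the classical Stokes phenomenon for Bessel functions, read off from enhanced
solutions as in \cite[Section 9.8]{DK16} and \cite[Section 5]{DHMS20}.

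\begin{example}\label{ex:Bessel}
Let $N=1$ and $\M=\D_X/\D_X\big((z^2-1)\partial_z+z\big)$. This module is
regular, including at infinity. We have $\Lambda=\{(z^2-1)w=0\}$ with
multiplicity one. So $\Omega=\CC^*$, $k=2$, $m_1=m_2=1$, $f_1=\Re w$ and
$f_2=-\Re w$. The Fourier transform
\[ \M^\wedge=\D_Y/\D_Y(w\partial_w^2+\partial_w-w) \]
is the modified Bessel equation of order $0$. Its solutions are spanned by the
entire function $I_0(w)$ and by $K_0(w)=-I_0(w)\log w+(\text{entire})$. The
monodromy is a nontrivial Jordan block, so $(\M^\wedge)^{\mathrm{an}}|_{\CC^*}$
is indecomposable.

Suppose that \eqref{eq:IT} holds for the slit plane
$U=\CC\setminus(-\infty,0]$. By the symmetry $(z,w)\mapsto(-z,-w)$, it also
holds for $-U$. Let $P$ be a component of $U\cap(-U)$, that is, the upper or the
lower half-plane. The function $f_1-f_2$ is unbounded above and below on $P$.
So for $i\neq j$ and any $a$, the connected set $\{t\geq f_j+a\}\subset
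P\times\RR$ is not contained in $\{t\geq f_i\}$, and
\[ \Hom(\CC_{\{t\geq f_i\}},\CC_{\{t\geq f_j+a\}})=0
\qquad\text{on $P\times\RR$.} \]
By \eqref{eq:hom}, the two decompositions of $\pi^{-1}\CC_P\otimes\SolF$ differ
by a diagonal automorphism. Hence they define the same projector onto the
summand with exponent $f_1$. By the full faithfulness of $Sol^{\mathrm{E}}$, we
obtain idempotents of rank one of $(\M^\wedge)^{\mathrm{an}}$ on $U$ and on $-U$
that agree on the intersection. They glue to an idempotent of rank one on
$\CC^*$, a contradiction. Thus \eqref{eq:IT} fails for the contractible set $U$.

For $N\geq2$, take the direct image of $\M$ under the inclusion of the
$z_1$-axis. Then $\Omega=\{w_1\neq0\}$, the Fourier transform is the pull-back
of the Bessel equation by $w_1$, and the same argument applies to
$U\times\CC^{N-1}$.
\end{example}

\end{document}
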